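\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\att}{\mathit{att}}
\newcommand{\Sig}{\mathfrak{S}}

\begin{document}

\begin{frontmatter}

\title{On Decidability of Fusion Grammars: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pshenitsyn's theorem that two problems, membership for fusion grammars without markers and connectors and non-emptiness for arbitrary fusion grammars, are decidable and belong to NEXPTIME. Each tentacle of a hypergraph is given a charge from a cyclic group so that the charges at every vertex sum to zero. Such an assignment can be carried forwards and backwards across a fusion, and this turns each of the two problems directly into one system of linear constraints. For non-emptiness, the argument improves the upper bound to EXPTIME.
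\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec_introduction}

A fusion grammar, as defined by Kreowski, Kuske and Lye \cite{KKL17}, generates hypergraphs by a process modelled on the pairing of DNA strands. One takes copies of the connected components of a start hypergraph and repeatedly fuses hyperedges with complementary labels $A$ and $\overline{A}$: the two hyperedges vanish, and their attachment vertices are glued pairwise. The language is read off from the components in which no fusion label is left. Two auxiliary kinds of labels, markers and connectors, serve to select components and to hold disconnected outputs together.

Decision problems for these grammars present two difficulties. A fusion may split a component, so arbitrarily large pieces can break off and be discarded. Moreover, two vertices may be glued only through an arbitrarily long chain of fusions. For connection-preserving grammars, where nothing ever splits, Lye \cite{Lye21} decided non-emptiness by balancing the number of $A$-labeled hyperedges against the number of $\overline{A}$-labeled ones. Similar equations occur in the flexible-tile model of DNA self-assembly \cite{JMS06}. Pshenitsyn \cite{Psh23} overcame both difficulties and obtained the following results.
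\begin{enumerate}
\item Membership is decidable for grammars that have neither markers nor connectors.
\item Non-emptiness is decidable for all fusion grammars.
\item NEXPTIME is an upper bound for both problems.
\item Membership is also decidable under a computable bound on the number of markers and connectors.
\end{enumerate}
To our knowledge, no other proof has appeared. We reprove all four statements and lower the bound for non-emptiness to EXPTIME.

We keep Lye's counting argument. We also keep Pshenitsyn's idea of colouring vertices by their destination in the target hypergraph, with white for discarded vertices, and of counting hyperedges together with these colours. Colours keep apart the vertices that must stay apart. The hard step in \cite{Psh23} is to force the required gluings, which is done by encoding paths of fusions in the labels and later reconstructing them. We replace that step by a divisibility argument. If a target vertex has $d$ tentacles, we put the charge $1$ on each of them and require charge to be conserved modulo $d$. A vertex of the derived hypergraph then receives either none of these tentacles or all of them. The charges are a flow with values in a cyclic group, a notion going back to Tutte \cite{Tut54}, and certifying connectivity by a single flow is a familiar device of integer programming \cite{GG78}.

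The rest of the text has three parts.
\begin{itemize}
\item Section \ref{sec_preliminaries} fixes the definitions.
\item Section \ref{sec_results} states the theorems and proves them. The only external results used are the standard complexity bounds for integer and linear programming.
\item Section \ref{sec_discussion} compares the two proofs and indicates the limits of the method.
\end{itemize}

\section{Preliminaries}\label{sec_preliminaries}

\subsection{Basic Notation}\label{ssec_notation}
\begin{enumerate}
\item We write $\Nat=\{0,1,2,\dotsc\}$ and $\Int_d=\Int/d\Int$. Thus $\Int_1$ is the trivial group.
\item A \emph{linear system} is a finite set of linear equations and non-strict inequalities with integer coefficients written in binary. Its solvability over $\Nat$ is in NP \cite{Pap81}. Its solvability over the non-negative rationals is in P \cite{Kha79}.
\end{enumerate}

\subsection{Hypergraphs}

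\begin{definition}
Let $\Sigma$ be a finite set of labels, each having a positive integer \emph{type}.\footnote{Type $0$ may be admitted as well. A hyperedge of this type is a component by itself and never affects the other components, so only two trivial cases are added. A terminal hyperedge of type $0$ is generated exactly when the start hypergraph has one with the same label, and a marker of type $0$ in the start hypergraph makes the language non-empty.} A \emph{hypergraph} $G$ over $\Sigma$ has finite sets $V_G$ of vertices and $E_G$ of hyperedges. Each hyperedge $e$ has a label and a list of attachment vertices $\att_G(e)(1),\dotsc,\att_G(e)(r)$, where $r$ is the type of the label. The list may contain repetitions.
\end{definition}
\begin{enumerate}
\item The pair $(e,j)$ is a \emph{tentacle at} the vertex $\att_G(e)(j)$. The \emph{degree} $\deg v$ is the number of tentacles at $v$.
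\item Vertices attached to a common hyperedge are adjacent. Connectedness and \emph{components} refer to this adjacency. Components are non-empty, and each includes all hyperedges attached to its vertices.
\item Disjoint union is written as $+$. Languages are considered up to isomorphism.
\end{enumerate}

\subsection{Fusion Grammars}

\begin{definition}
A \emph{fusion grammar} $FG=(Z,F,T,\mathcal{M},\mathcal{K})$ consists of a start hypergraph $Z$ and a partition of its alphabet into five sets $F,\overline{F},T,\mathcal{M},\mathcal{K}$. Labels in $T$, $\mathcal{M}$ and $\mathcal{K}$ are called \emph{terminals}, \emph{markers} and \emph{connectors}. Labels in $F\cup\overline{F}$ are \emph{fusion labels}; a type-preserving involution $A\mapsto\overline{A}$ exchanges $F$ and $\overline{F}$. A grammar \emph{without markers and connectors} is a triple $(Z,F,T)$ with $Z$ over $F\cup\overline{F}\cup T$.
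\end{definition}
\begin{enumerate}
\item To \emph{fuse} hyperedges $e$ and $\overline{e}$ labeled by $A$ and $\overline{A}$ is to delete them and to identify, for every $j$, the $j$-th attachment vertex of $e$ with that of $\overline{e}$.
\item A \emph{multiplication} replaces each component of a hypergraph by some number, possibly zero, of disjoint copies of it.
\item We write $G\Rightarrow G'$ if $G'$ results from $G$ by a fusion or a multiplication. A hypergraph $G$ is \emph{derivable} if $Z\Rightarrow^\ast G$.
\item For $FG=(Z,F,T)$, the language $L(FG)$ consists of those components of derivable hypergraphs that have no fusion labels.
\item For $FG=(Z,F,T,\mathcal{M},\mathcal{K})$, one takes those components of derivable hypergraphs that have no fusion labels and at least one marker. Deleting their marker and connector hyperedges gives the members of $L(FG)$.
\end{enumerate}

\begin{example}\label{example_grammar}
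Write $\sigma(v_1,\dotsc,v_r)$ for a $\sigma$-labeled hyperedge attached to $v_1,\dotsc,v_r$. Let $F=\{A,B\}$ and $T=\{a\}$, and let $Z$ have three disjoint components:
$$
Z_0:\ a(u,v),\,A(u,t),\,A(v,t);\qquad
Z_1:\ \overline{A}(p,q),\,B(q);\qquad
Z_2:\ \overline{A}(p,q),\,\overline{A}(p,q),\,B(q).
$$
Two fusions turn $Z_0+Z_1+Z_1$ into an $a$-labeled edge with distinct ends, and they turn $Z_0+Z_2$ into an $a$-labeled loop. In both cases a separate vertex carrying the label $B$ breaks off. The edge and the loop are therefore generated, although no $B$ can ever be fused.
\end{example}

\section{Decidability Results}\label{sec_results}

\begin{problem}[MEM]
\leavevmode\\
\textit{Input.} A grammar $FG=(Z,F,T)$ and a hypergraph $H$ over $T$.\\
\textit{Question.} Is $H\in L(FG)$?
\end{problem}

\begin{problem}[NE]
\leavevmode\\
\textit{Input.} A grammar $FG=(Z,F,T,\mathcal{M},\mathcal{K})$.\\
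\textit{Question.} Is $L(FG)\ne\emptyset$?
\end{problem}

\begin{theorem}\label{th_mem}
MEM is decidable.
\end{theorem}
\begin{theorem}\label{th_ne}
NE is decidable.
\end{theorem}
\begin{theorem}\label{th_complexity}
MEM is in NEXPTIME. NE is in EXPTIME, and hence in NEXPTIME.
\end{theorem}

We first associate with $Z$ a finitely generated set of integer vectors. Both problems will then become questions about this set.

\subsection{Colours and Charges}\label{ssec_charges}

Fix a \emph{palette}: a finite set of colours, each colour $x$ having a positive integer \emph{modulus} $d(x)$. One of the colours is \emph{white}; it is denoted by $w$ and has modulus $1$.

\begin{definition}
A \emph{decoration} of a hypergraph gives a colour to every vertex, and a \emph{charge} from $\Int_{d(x)}$ to every tentacle at a vertex of colour $x$, so that \emph{the charges at each vertex sum to zero}. The colour of a tentacle is that of its vertex. A hyperedge, or a whole decorated hypergraph, is \emph{active} if at least one of its vertices is not white.
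\end{definition}

Components are decorated independently of each other, and any component can be coloured entirely white.

\begin{definition}
The \emph{signature} of a hyperedge is the tuple $s=(\sigma,(x_1,g_1),\dotsc,(x_r,g_r))$ listing its label and the colours and charges of its tentacles. If $\sigma$ is a fusion label, then $s$ is a \emph{fusion signature}, and its \emph{complement} is $\overline{s}=(\overline{\sigma},(x_1,-g_1),\dotsc,(x_r,-g_r))$.

Let $\Sig$ be the finite set of all such tuples with some $x_j\ne w$. The \emph{balance} of a decorated hypergraph $G$ is the vector $\beta(G)\in\Int^{\Sig}$ given by
$$
\beta(G)(s)=
\begin{cases}
\#_s(G)-\#_{\overline{s}}(G) & \text{if $s$ is a fusion signature,}\\
\#_s(G) & \text{otherwise,}
\end{cases}
$$
where $\#_s(G)$ counts the hyperedges of signature $s$.
\end{definition}

The balance of a hypergraph is the sum of the balances of its active components.

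\begin{definition}
For an undecorated hypergraph $G$, let $\Lambda(G)$ be the set of all sums $\beta(D_1)+\dotsb+\beta(D_k)$ with $k\ge1$, where each $D_i$ is a component of $G$ equipped with an active decoration. A component may be used several times, with equal or different decorations.
\end{definition}

\begin{lemma}\label{lemma_step}
Let $G'$ be obtained from $G$ by fusing $e$ and $\overline{e}$.
\begin{enumerate}
\item[(a)] If $G$ has an active decoration in which $e$ and $\overline{e}$ have complementary signatures, then $G'$ has an active decoration with the same balance.
\item[(b)] If $G'$ has an active decoration, then $G$ has an active decoration with the same balance.
\end{enumerate}
\end{lemma}
\begin{proof}
Carry out the fusion one position at a time. Step $j$ deletes the tentacles $t=(e,j)$ and $\overline{t}=(\overline{e},j)$ and merges their current vertices $u$ and $v$, which may coincide, into a vertex $z$. The definition of a decoration involves only vertices and tentacles, so it makes sense at the intermediate stages. We transfer the decoration across each step, keeping all colours and charges not mentioned below.

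(a) The vertices $u$ and $v$ have the same colour, and we give it to $z$. The charges of $t$ and $\overline{t}$ are opposite, so the remaining charges at $z$ sum to zero.

(b) Going backwards, give $u$ and $v$ the colour of $z$. If $u=v$, give $t$ and $\overline{t}$ the charge $0$. If $u\ne v$, the tentacles at $z$ split into those at $u$ and those at $v$, with total charges $g$ and $-g$ for some $g$. Give $t$ the charge $-g$ and $\overline{t}$ the charge $g$. In either case the charges at $u$ and at $v$ sum to zero, and $t,\overline{t}$ have equal colours and opposite charges.

In both directions the set of colours in use is unchanged, so the new decoration is active. Every hyperedge of $G'$ has the same signature in $G$ as in $G'$, while $e$ and $\overline{e}$ have complementary signatures and together contribute nothing to the balance. Hence $\beta(G)=\beta(G')$.
\end{proof}

\begin{lemma}\label{lemma_back}
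If $G$ is derivable, then $\Lambda(G)\subseteq\Lambda(Z)$.
\end{lemma}
\begin{proof}
It suffices to show that $G\Rightarrow G'$ implies $\Lambda(G')\subseteq\Lambda(G)$. Since $\Lambda(G)$ is closed under addition, we only need $\beta(D)\in\Lambda(G)$ for each active decorated component $D$ of $G'$. If the step is a multiplication, then $D$ is a copy of a component of $G$. If it is a fusion, colour the rest of $G'$ white. Lemma \ref{lemma_step}(b) gives an active decoration of $G$ with balance $\beta(D)$. So $\beta(D)$ is a non-empty sum of balances of active components of $G$.
\end{proof}

\begin{lemma}\label{lemma_forth}
If $b\in\Lambda(Z)$ vanishes on all fusion signatures, then some derivable hypergraph has an active decoration with balance $b$ in which no fusion hyperedge is active.
\end{lemma}
\begin{proof}
Write $b=\beta(D_1)+\dotsb+\beta(D_k)$ as in the definition of $\Lambda(Z)$. The hypergraph $G=D_1+\dotsb+D_k$ is obtained from $Z$ by one multiplication, is active, and has balance $b$. Suppose that it has an active fusion hyperedge, of signature $s$. As $b(s)=0$, it also has a hyperedge of signature $\overline{s}$. Fuse the two. By Lemma \ref{lemma_step}(a), the result again has an active decoration with balance $b$. The number of hyperedges has dropped, so after finitely many repetitions no active fusion hyperedge remains.
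\end{proof}

\subsection{Membership Problem}\label{ssec_mem}

Let $(FG,H)$ be an instance of MEM. We assume that $H$ is non-empty and connected, since otherwise the answer is negative.

\begin{construction}\label{construction_mem}
The colours are $w$ and the vertices of $H$, with $d(x)=\max\{1,\deg x\}$ for $x\in V_H$. Decorate $H$ by giving each vertex $x$ the colour $x$ and each tentacle the charge $1$. The charges at $x$ sum to $\deg x$, which is zero in $\Int_{d(x)}$.
\end{construction}

\begin{proposition}\label{prop_mem}
$H\in L(FG)$ if and only if $\beta(H)\in\Lambda(Z)$.
\end{proposition}
\begin{proof}
If $H$ is a component of a derivable hypergraph $G$, then $\beta(H)\in\Lambda(G)\subseteq\Lambda(Z)$ by Lemma \ref{lemma_back}.

Conversely, let $\beta(H)\in\Lambda(Z)$. Lemma \ref{lemma_forth} gives a derivable, active $G$ with $\beta(G)=\beta(H)$ and without active fusion hyperedges. On terminal signatures the balance is a plain count, so there is a signature-preserving bijection $\varphi$ from $E_H$ onto the set of active hyperedges of $G$.

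If $H$ has no hyperedges, then it is a single vertex. Any non-white vertex of $G$ is then isolated and forms a component isomorphic to $H$.

Otherwise $d(x)=\deg x\ge1$ for all $x\in V_H$. A tentacle of colour $x$ in $G$ belongs to an active hyperedge. Hence the tentacles of colour $x$ in $G$ are exactly the pairs $(\varphi(e),j)$ with $\att_H(e)(j)=x$. There are $d(x)$ of them, and each has charge $1$. Since the charges at a vertex sum to zero, the number of these tentacles at any one vertex is divisible by $d(x)$. So all of them are at a single vertex, which we call $\varphi(x)$.

The vertices $\varphi(x)$ have different colours and are therefore distinct. By construction, $\att_G(\varphi(e))(j)=\varphi(\att_H(e)(j))$, so $\varphi$ embeds $H$ into $G$. Every hyperedge attached to a vertex $\varphi(x)$ is active and thus lies in the image. As $H$ is connected, the image is a component of $G$.
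\end{proof}

\begin{proof}[Proof of Theorem \ref{th_mem}]
List all active decorations $D_1,\dotsc,D_N$ of the components of $Z$. By Proposition \ref{prop_mem}, $H\in L(FG)$ exactly when the linear system
\begin{equation}\label{eq_mem}
\sum_{i=1}^N k_i\,\beta(D_i)=\beta(H),\qquad \sum_{i=1}^N k_i\ge1
\end{equation}
has a solution over $\Nat$, and this is decidable.
\end{proof}

\begin{example}
In Example \ref{example_grammar}, let $H$ be the loop at a vertex $x$, so that $d(x)=2$. In $Z_0$ and $Z_2$, give $u,v,p$ the colour $x$ and all their tentacles the charge $1$, and make $t,q$ white. The $A$-labeled hyperedges cancel the $\overline{A}$-labeled ones, and the $B$-labeled hyperedge is inactive. Thus $\beta(Z_0)+\beta(Z_2)=\beta(H)$. Colours alone would let two copies of $Z_1$ stand in for $Z_2$. Charges do not, because the only tentacle at $p$ in $Z_1$ must have charge $0$.
\end{example}

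\subsection{Non-Emptiness Problem}\label{ssec_ne}

Let $FG$ be an instance of NE. Take two colours, white and black, both of modulus $1$, so that all charges are zero. Call a vector $b\in\Int^{\Sig}$ \emph{accepting} if
\begin{enumerate}
\item[(i)] $b(s)=0$ whenever $s$ is a fusion signature or contains the white colour;
\item[(ii)] the sum of $b(s)$ over the signatures $s$ whose label is a marker is at least $1$.
\end{enumerate}

\begin{proposition}\label{prop_ne}
$L(FG)\ne\emptyset$ if and only if $\Lambda(Z)$ contains an accepting vector.
\end{proposition}
\begin{proof}
Suppose that a derivable hypergraph has a component $Y$ with a marker and no fusion labels. Colour $Y$ black. Then $\beta(Y)$ is accepting, and it lies in $\Lambda(Z)$ by Lemma \ref{lemma_back}.

Conversely, apply Lemma \ref{lemma_forth} to an accepting $b\in\Lambda(Z)$, and let $G$ be the resulting hypergraph. A hyperedge of $G$ attached to a black vertex is active, so it has no fusion label; by (i), all its vertices are black. By (ii), some marker is attached to a black vertex. The component of that vertex is therefore entirely black, has no fusion labels and contains a marker. It yields a member of $L(FG)$.
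\end{proof}

\begin{proof}[Proof of Theorem \ref{th_ne}]
List all active decorations $D_1,\dotsc,D_N$ of the components of $Z$, and put $b=\sum_i k_i\,\beta(D_i)$. Conditions (i) and (ii) form a linear system in $k_1,\dotsc,k_N$, and (ii) excludes the zero solution. By Proposition \ref{prop_ne}, this system is solvable over $\Nat$ exactly when $L(FG)\ne\emptyset$.
\end{proof}

\subsection{NEXPTIME and EXPTIME Upper Bounds}\label{ssec_complexity}

\begin{proof}[Proof of Theorem \ref{th_complexity}]
Let $n$ be the length of the input. It bounds the numbers of vertices, hyperedges and tentacles of the input hypergraphs. Keep only the labels occurring in these hypergraphs and their complements. Then there are at most $2n$ labels and $n+1$ colours, and all types and moduli are at most $n$. Consequently,
$$
N\le n\,(n+1)^n\,n^n,\qquad |\Sig|\le 2n\,(n+1)^n\,n^n .
$$
All coefficients in our two systems have absolute value at most $n$, and each system can be written down in time $2^{O(n\log n)}$.

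Solvability over $\Nat$ is in NP, so system (\ref{eq_mem}) places MEM in NEXPTIME. In the system for NE, a non-negative rational solution remains a solution when multiplied by a common denominator. It is thus enough to test solvability over the non-negative rationals, which takes time polynomial in the size of the system. Hence NE is in EXPTIME.
\end{proof}

\subsection{Bounded Usage of Markers and Connectors}\label{ssec_bounded}

A \emph{bounded fusion grammar} \cite{Psh23} is a fusion grammar together with computable functions $f_{\mathcal{M}},f_{\mathcal{K}}:\Nat\to\Nat$. A component may yield a hypergraph $X$ of its language only if it has at most $f_{\mathcal{M}}(|X|)$ markers and at most $f_{\mathcal{K}}(|X|)$ connectors, where $|X|=|V_X|+|E_X|$. The last of the four results follows from Theorem \ref{th_mem} just as in \cite{Psh23}.

\begin{corollary}
Membership is decidable for bounded fusion grammars.
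\end{corollary}
\begin{proof}
Up to isomorphism, there are finitely many ways to attach markers and connectors to the vertices of $X$ within these bounds, using at least one marker. Enumerate the resulting hypergraphs and test each of them for membership in the language of $(Z,F,T\cup\mathcal{M}\cup\mathcal{K})$.
\end{proof}

\section{Discussion and Conclusion}\label{sec_discussion}

The proof in \cite{Psh23} first treats a target with one hyperedge. It puts the derivation into a normal form, distinguishes a base component, and encodes an \emph{evidence path} for every pair of tentacles that must meet, subject to several cardinality conditions. The converse direction rebuilds these paths by an induction with a case analysis. Three further reductions then handle general targets, the one-vertex target and non-emptiness.

None of these steps is needed here. A decoration can be pulled back through each step of an arbitrary derivation, so there is no normal form. The divisibility argument gathers all tentacles of a target vertex at once, so there are no paths. The balance counts terminal hyperedges along with fusion ones, so there is no base component and no reduction to one hyperedge.

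The method does need to know the degree of each target vertex. With unboundedly many markers and connectors these degrees are not determined by the input, and we do not settle membership in that setting. The second part of \cite{Psh23}, Parikh's theorem for connection-preserving grammars, is an independent result and is not treated here.

\end{document}
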